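\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\w}[1]{\lVert #1\rVert}
\newcommand{\subs}{\subseteq^{*}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Ramsey number of odd wheels and the connected-matching method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W_n$ denote the wheel whose rim has length $n$. We determine the Ramsey number of every large odd wheel: $R(W_n,W_n)=3n+1$. More generally, for all sufficiently large $n$, every red--blue colouring of $K_{3n+1}$ has a colour that contains $W_\ell$ for every integer $3\le \ell\le n$. The order $3n+1$ cannot be lowered, as three disjoint red copies of $K_n$ show. For large even $n$ we obtain $R(W_n,W_n)\le(3-c)n$ with an absolute constant $c>0$. The proof applies the exact-length connected-matching lemma of Ning and Zhai inside monochromatic neighbourhoods, and combines it with the Tutte--Berge formula and a stability argument.
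\end{abstract}

\section{Introduction}

Graphs are finite and simple, and a \emph{colouring} is a red--blue colouring of the edges of a complete graph. We write $N_r(v)$ and $N_b(v)$ for the red and blue neighbourhoods of a vertex $v$. The \emph{Ramsey number} $R(F,H)$ is the least $N$ such that every colouring of $K_N$ contains a red $F$ or a blue $H$. The \emph{wheel} $W_n=K_1\vee C_n$ consists of a cycle $C_n$ and a \emph{hub} adjacent to all of its vertices. It has $n+1$ vertices, and is called odd or even according to the parity of $n$.

The Ramsey numbers of cycles have been known since the work of Bondy and Erd\H{o}s \cite{BE}, Rosta \cite{Rosta}, and Faudree and Schelp \cite{FS}. Much less is known once a hub is added. A few small values have been found (see \cite{Rad}). For instance, Faudree and McKay \cite{FM} disproved a conjecture of Erd\H{o}s by showing that $R(W_5,W_5)=17<R(K_4,K_4)$. For large $n$, as far as we know, the following problem has been open even asymptotically, for both parities.

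\begin{problem}[see \cite{MWMS,DW}]\label{prob}
Determine $R(W_n,W_n)$.
\end{problem}

A lower bound comes from the construction of Chv\'atal and Harary \cite{CH}. Take three disjoint red copies of $K_n$ and colour the remaining edges blue. The red components are too small to contain $W_n$. The blue graph is tripartite, whereas odd wheels have chromatic number four. Hence
\begin{equation}\label{eq:lower}
R(W_n,W_m)\ge 3n+1\qquad\text{for every odd }m\ge3.
\end{equation}

Mao, Wang, Magnant and Schiermeyer \cite{MWMS} proved the upper bounds $8n+O(1)$ for odd $n$ and $6n+O(1)$ for even $n$. These coefficients were reduced in 2026. The smallest values known to us are $16/3$ and $4$, respectively; see DeBiasio and Wimbish \cite{DW} and the references there. For even $n$, they also give the lower bound $5n/2-O(1)$.

We solve Problem \ref{prob} for all large odd $n$, as a consequence of a theorem on wheels of consecutive sizes.

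\begin{theorem}\label{thm:main}
There is an integer $n_0$ such that, for all $n\ge n_0$, every colouring of $K_{3n+1}$ has a colour that contains $W_\ell$ for every $3\le\ell\le n$. Consequently,
\[
R(W_n,W_m)=3n+1
\]
whenever $n\ge n_0$ and $m$ is odd with $3\le m\le n$. In particular, $R(W_n,W_n)=3n+1$ for every odd $n\ge n_0$.
\end{theorem}

The value $R(W_5,W_5)=17$ shows that some lower bound on $n$ is needed. We do not determine the answer for even wheels, but the same proof brings the coefficient below $3$.

\begin{theorem}\label{thm:even}
There is a constant $c>0$ such that $R(W_n,W_n)\le(3-c)n$ for all sufficiently large even $n$.
\end{theorem}

Section \ref{sec:methods} outlines the method. Section \ref{sec:prelim} states the regularity and embedding tools and uses them to describe monochromatic neighbourhoods. In Section \ref{sec:stab} we prove a stability theorem, and in Section \ref{sec:exact} we deduce Theorems \ref{thm:main} and \ref{thm:even} from it.

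\section{Proof Methods}\label{sec:methods}

\L{}uczak \cite{Luczak} observed that a large matching in one component of a reduced graph can be lifted to a long cycle; see also Figaj and \L{}uczak \cite{FL}. In their solution of Nikiforov's spectral problem on consecutive cycles, Ning and Zhai \cite{NZ} used an exact-length form of this method. One connected matching, together with a closed walk of the desired parity, yields all cycle lengths of that parity in a long interval. We take this idea from \cite{NZ} and apply it inside each monochromatic neighbourhood. Since all lengths appear at once, the absence of one wheel of any large size up to $n$ gives as much structure as the absence of $W_n$: each component of the reduced graph is bipartite or has a small matching number (Lemma \ref{lem:partition}).

In \cite{NZ}, connectivity comes from the spectral hypothesis, and the bipartite case is handled by a parity-breaking path. Here a small monochromatic clique through the hub does both jobs. It links different components and corrects the length (Lemma \ref{lem:anchor}). By Ramsey's theorem, almost every vertex lies in such a clique. So almost every vertex has one colour in which its \emph{whole} neighbourhood has a small matching in the reduced graph.

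The Tutte--Berge formula turns a small red matching into a large, almost complete blue graph, whose vertices can be used as hubs in turn. This step is borrowed from work on the Ramsey numbers of fans \cite{CYZ,DM,DW}, and Lemma \ref{lem:threehalves} is an analogue of the degree bounds used there. We then compare the blue neighbourhood of one hub with the red neighbourhood of another. Their intersection cannot be disconnected in both colours, and this forces the colouring to resemble the example behind \eqref{eq:lower}. A short averaging argument gives the exact value.

\section{Preliminaries}\label{sec:prelim}

\subsection{Regular pairs and the embedding lemma}

For disjoint vertex sets $X,Y$ in a graph, let $d(X,Y)=e(X,Y)/(|X||Y|)$. The pair $(X,Y)$ is \emph{$\eta$-regular} if $|d(X',Y')-d(X,Y)|<\eta$ for all $X'\subseteq X$ and $Y'\subseteq Y$ with $|X'|\ge\eta|X|$ and $|Y'|\ge\eta|Y|$. Throughout, $0<\eps<1/10$ and $\eta=\eps^2/1000$. We use Szemer\'edi's regularity lemma in the following standard form (see \cite{KS}).

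\begin{theorem}[Regularity lemma]\label{thm:reg}
There is $k_0=k_0(\eps)$ such that every graph $F$ of sufficiently large order $N$ has a vertex partition $D_0,D_1,\dots,D_k$ and a \emph{reduced graph} $\Gamma$ on $\{1,\dots,k\}$ with the following properties.

(i) $\eps^{-2}\le k\le k_0$, $|D_0|\le\eta N$, and the \emph{clusters} $D_1,\dots,D_k$ have a common size $L$.

(ii) For each $ij\in E(\Gamma)$, the pair $(D_i,D_j)$ is $\eta$-regular with density at least $\eps$.

(iii) All but at most $\eps N^2$ edges of $F$ lie in the pairs $(D_i,D_j)$ with $ij\in E(\Gamma)$.
\end{theorem}

Put $s^*=\lfloor(1-\eps/4-10\eta/\eps)L\rfloor$, so that $s^*\ge(1-\eps/2)L$ for large $L$. The next lemma is \cite[Lemma 3.4]{NZ}, with the Euler tour there written as a closed walk.

\begin{lemma}[Ning and Zhai \cite{NZ}]\label{lem:embed}
Fix $\eps$ and an integer $m_0$, and let $L$ be sufficiently large. Let $D_1,\dots,D_k$ be disjoint sets of size $L$ in a graph $F$, and let $\Gamma$ satisfy (ii) above. Suppose that a closed walk of length $m\le m_0$ in $\Gamma$ traverses every edge of a matching of size $t\ge1$. Then $F$ contains $C_\ell$ for every $\ell\equiv m\pmod 2$ with $m+2t\le\ell\le m+2ts^*$.
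\end{lemma}

When the matching is too small, we use the following consequence of the Tutte--Berge formula.

\begin{lemma}\label{lem:TB}
In Theorem \ref{thm:reg}, suppose that $n\le N\le4n$, where $n$ is large. Let $\Gamma_0$ be a union of components of $\Gamma$ whose matching number $t$ satisfies $2ts^*\le n$, and let $C$ be the union of its clusters. Then there are disjoint $I,S\subseteq C$ such that
\[
|C|-|I|+|S|\le(1+5\eps)n
\]
and at most $32\eps n^2$ edges of $F$ have one end in $I$ and the other in $C\setminus S$.
\end{lemma}

\begin{proof}
By the Tutte--Berge formula, there is $S_0\subseteq V(\Gamma_0)$ with $2t=|V(\Gamma_0)|+|S_0|-q$, where $q$ is the number of odd components of $\Gamma_0-S_0$. Let $I_0$ be the union of the components of $\Gamma_0-S_0$ of order at most $\sqrt k$. Then $|I_0|\ge q-\sqrt k$. Let $I$ and $S$ be the corresponding unions of clusters. Since $\sqrt k\,L\le4\eps n$ and $2tL\le(1+\eps)n$, we have
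\[
|C|-|I|+|S|\le(2t+\sqrt k)L\le(1+5\eps)n.
\]
At most $4n\sqrt k\,L\le16\eps n^2$ of the edges in question lie in pairs given by $\Gamma$. By (iii), there are at most $16\eps n^2$ others.
\end{proof}

\subsection{Sequences of colourings}

A \emph{bad sequence} is an infinite set of integers $n$ together with, for each of them, integers $g,h\in[3,n]$ and a colouring on a vertex set $V$, such that
\[
\text{there is no red }W_g,\qquad\text{there is no blue }W_h,\qquad\text{and}\qquad |V|/n\to3 .
\]
Until the end of Section \ref{sec:stab}, we fix a bad sequence. To avoid passing to subsequences, we also fix a free ultrafilter on its index set. Limits and $o(\cdot)$ terms are taken along this ultrafilter, and an assertion need only hold for all $n$ in some member of it. Thus $|V|\le4n$, and each of $g,h$ is either constant or tends to infinity.

A vertex, a set or a partition now means a choice of one for each $n$. Since we may choose the worst vertex for each $n$, an estimate valid for every vertex of a set is automatically uniform.

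The \emph{weight} of $X\subseteq V$ is $\w X=\lim|X|/n$. A set of weight zero is \emph{null}, and $X\subs Y$ means that $X\setminus Y$ is null. Write $d_r(v)=\w{N_r(v)}$ and $d_b(v)=\w{N_b(v)}$, so that
\[
d_r(v)+d_b(v)=3 .
\]
All definitions and lemmas below are also used with the colours, and with $g$ and $h$, interchanged.

A set $X$ is \emph{red-joined} to a set $Y$, not necessarily disjoint from $X$, if only $o(n^2)$ blue edges have one end in $X$ and the other in $Y$. A \emph{red near-clique} is a set that is red-joined to itself. A set $X$ is \emph{red-thin} if it has disjoint subsets $I,S$ such that $I$ is blue-joined to $X\setminus S$ and
\begin{equation}\label{eq:thin}
\w X\le1+\w I-\w S,\qquad\text{equivalently}\qquad \w{X\setminus(I\cup S)}+2\w S\le1 .
\end{equation}
We call $(I,S)$ a \emph{witness} for $X$. Note that $I$ is a blue near-clique, that $\w S\le\frac12$, and that $\w I>\w S$ whenever $\w X>1$. Every set of weight at most $1$ is red-thin. We use three simple facts without further mention.

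\begin{itemize}
\item If $X$ is joined to $Y$ in both colours, then $X$ or $Y$ is null.
\item If $X$ is red-joined to $Y$, then after deleting a null set from $X$, every $x\in X$ satisfies $Y\subs N_r(x)$. This follows from Markov's inequality.
\item If $X$ is red-thin with witness $(I,S)$ and $X'\subs X$, then $X'$ is red-thin with witness $(I\cap X',S\cap X')$.
\end{itemize}

\subsection{Connected matchings in a neighbourhood}

A \emph{red partition} of a set $U$ is a partition such that only $o(n^2)$ red edges join different parts, and the largest part is either red-thin or the disjoint union of two blue near-cliques.

\begin{lemma}\label{lem:partition}
If $g\to\infty$, then for every vertex $v$, every set $U\subseteq N_r(v)$ has a red partition.
\end{lemma}

\begin{proof}
If $\w U\le1$, use a single part. Otherwise fix $\eps$ and apply Theorem \ref{thm:reg} to the red graph on $U$, which contains no $C_g$. Take one part for each component of $\Gamma$, namely the union of its clusters, and one part for each vertex of $D_0$. At most $16\eps n^2$ red edges join different parts. Let $C$ be the largest part and let $\Gamma_0$ be its component.

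If $\Gamma_0$ is bipartite, then $C$ splits into two sets, each spanning at most $16\eps n^2$ red edges.

Suppose that $\Gamma_0$ is not bipartite. Extend a maximum matching of $\Gamma_0$, of size $t$, to a spanning tree. Traversing each tree edge twice gives a closed walk of even length, and inserting an odd cycle gives one of odd length. Both have length at most $3k$. By Lemma \ref{lem:embed}, $U$ contains a red $C_\ell$ for every $4k\le\ell\le2ts^*$. Since $4k\le g\le n$, it follows that $2ts^*\le n$. Hence Lemma \ref{lem:TB} applies to $C$.

For every fixed $\eps$ we have therefore found the required structure with errors at most $32\eps n^2$ in edge counts and $5\eps n$ in set sizes. Choosing, for each $n$, a structure with the least normalised error proves the lemma.
\end{proof}

The next lemma is an approximate form of the fact that a graph or its complement is connected.

\begin{lemma}\label{lem:cross}
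Given a red partition of $U$ and a blue partition of $U'$, one of the two partitions has a part $C$ with $U\cap U'\subs C$.
\end{lemma}

\begin{proof}
Let $Z=U\cap U'$, and assume that $\w Z>0$. Only $o(n^2)$ pairs in $Z$ are separated by both partitions, so some $z\in Z$ lies in only $o(n)$ such pairs. If $C$ and $C'$ are the two parts containing $z$, then $Z\subs C\cup C'$. Every pair between $(Z\cap C)\setminus C'$ and $(Z\cap C')\setminus C$ is separated by both partitions. Hence one of these two sets is null.
\end{proof}

\subsection{Linking through a clique}

Let $K$ be a red clique of order $q\le\sqrt n$, where $q\to\infty$. Call a vertex \emph{poor} if it has fewer than $\sqrt q$ red neighbours in $K$. A vertex of $K$ is an \emph{anchor} if it has at most $4nq^{-1/4}$ poor red neighbours. At most $4n\sqrt q$ red edges join $K$ to poor vertices, so all but at most $q^{3/4}$ vertices of $K$ are anchors.

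\begin{lemma}\label{lem:anchor}
If $g\to\infty$ and $v$ is an anchor of such a red clique $K$, then $N_r(v)$ is red-thin.
\end{lemma}

\begin{proof}
Let $U$ consist of the vertices of $N_r(v)\setminus K$ that are not poor. Then $N_r(v)\subs U$, and we may assume that $\w U>1$. Fix $\eps$, apply Theorem \ref{thm:reg} to the red graph on $U$, and take a maximum matching of the whole graph $\Gamma$. Let $t$ be its size.

Suppose that $2ts^*>n$. Applying Lemma \ref{lem:embed} to each matched pair separately, with $m=2$, gives $t$ disjoint red paths in $U$, each on $2s^*$ vertices. Since $t$ is bounded, we have $t\le g-2t\le2ts^*$. So we can shorten these paths to nonempty paths with $g-2t$ vertices in total.

For each of the $2t$ ends choose a red neighbour in $K\setminus\{v\}$, all of them distinct; a one-vertex path receives two. This is possible because $\sqrt q>2t+1$. Adding $t$ edges of $K$ links the paths into a red $C_g$ inside $N_r(v)$, a contradiction.

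Thus $2ts^*\le n$. Apply Lemma \ref{lem:TB} with $\Gamma_0=\Gamma$, and recall that $|D_0|\le4\eta n$. Letting $\eps\to0$ as in the proof of Lemma \ref{lem:partition} shows that $U$ is red-thin.
\end{proof}

\begin{lemma}\label{lem:hub}
Suppose that $g\to\infty$. Let $X$ be a red near-clique of positive weight that is red-joined to a set $Q\supseteq X$.

(i) There is $x\in X$ such that $N_r(x)$ is red-thin and $Q\subs N_r(x)$. In particular, $Q$ is red-thin.

(ii) If $\w Q>1$, then $X\subs S$ for every witness $(I,S)$ for $Q$. In particular, $\w X\le\frac12$.
\end{lemma}

\begin{proof}
Delete a null set from $X$ so that $Q\subs N_r(x)$ for all remaining $x$. By Tur\'an's theorem, what remains contains a red clique of order $q\to\infty$, and we may take $q\le\sqrt n$. By Lemma \ref{lem:anchor}, an anchor of this clique satisfies (i).

If $\w Q>1$, then $\w I>0$. As $I$ is joined to $X\setminus S$ in both colours, $X\setminus S$ is null.
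\end{proof}

Taking $Q=X$ shows that every red near-clique has weight at most $1$ when $g\to\infty$.

Finally, put $q=\lfloor\frac14\log_2n\rfloor$. By Ramsey's theorem, we can remove disjoint monochromatic copies of $K_q$ from $V$ until fewer than $4^q\le\sqrt n$ vertices remain. From now on, $A$ is the set of anchors of the red copies and $B$ is the set of anchors of the blue copies. These sets are disjoint, and
\begin{equation}\label{eq:AB}
\w A+\w B=3 .
\end{equation}

\section{Stability}\label{sec:stab}

The aim of this section is the following structure theorem.

\begin{theorem}\label{thm:stab}
After interchanging the colours if necessary, every bad sequence has three disjoint red near-cliques of weight $1$ that are pairwise blue-joined.
\end{theorem}

In Sections \ref{sub:large}--\ref{sub:find} we assume that both $g$ and $h$ tend to infinity.

\subsection{Large neighbourhoods}\label{sub:large}

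\begin{lemma}\label{lem:threehalves}
Every red-thin set has weight at most $\frac32$. If equality occurs, then there is a near-clique of weight $1$ in some colour.
\end{lemma}

\begin{proof}
Let $(I,S)$ be a witness for a set $X$ with $\w X\ge\frac32$. By \eqref{eq:thin}, $\w I\ge\frac12+\w S$.

If $\w I>\frac12$, then Lemma \ref{lem:hub}(ii) gives $\w{X\setminus S}\le1$. Hence $\w S=\frac12$, $\w X=\frac32$ and $\w I=1$.

If $\w I=\frac12$, then $S$ is null and $\w X=\frac32$. Now $I$ is blue-joined to $X$. By Lemma \ref{lem:hub}, $X$ is blue-thin, with a witness $(J,T)$ such that $I\subs T$. Therefore $\w J\ge\frac12+\w T=1$.
\end{proof}

\begin{lemma}\label{lem:twosided}
Let $\w U>\frac32$, and suppose that the largest part $C$ of a blue partition of $U$ has weight greater than $1$. Then $C$ is the disjoint union of two red near-cliques $P,P'$ with
\begin{equation}\label{eq:twosided}
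\w{U\setminus P}\le1\qquad\text{and}\qquad\w{U\setminus P'}\le1 .
\end{equation}
In particular, $\w P,\w{P'}>\frac12$, and no other part has weight greater than $1$.
\end{lemma}

\begin{proof}
The set $O=U\setminus C$ is red-joined to $C$. Suppose first that $C$ is blue-thin, with witness $(J,T)$, and put $M=C\setminus(J\cup T)$. Then $\w J>0$ and $\w M+2\w T\le1$. The red near-clique $J$ is red-joined to
\[
Q=U\setminus T=J\cup M\cup O,
\]
and $\w Q>1$. By Lemma \ref{lem:hub}, $Q$ is red-thin, with a witness $(I,S)$ such that $J\subs S$ and $\w I>0$. Thus $I\cap M$ or $I\cap O$ has positive weight.

If $\w{I\cap M}>0$, then $O\subs S$, because $I\cap M$ is joined to $O\setminus S$ in both colours. This gives $\w U\le\w S+\w M+\w T\le\frac32$. If $\w{I\cap O}>0$, then similarly $M\subs S$, which gives $\w C\le\w S+\w T\le1$. Both conclusions contradict the hypotheses.

Hence $C$ is the disjoint union of red near-cliques $P,P'$, say with $\w P>\frac12$. As $P$ is red-joined to $P\cup O=U\setminus P'$, Lemma \ref{lem:hub}(ii) gives $\w{U\setminus P'}\le1$. It follows that $\w{P'}>\frac12$, and the same argument gives $\w{U\setminus P}\le1$.
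\end{proof}

\subsection{One near-clique of full weight suffices}

\begin{lemma}\label{lem:full}
If there is a red near-clique of weight $1$, then there are three disjoint ones, and they are pairwise blue-joined.
\end{lemma}

\begin{proof}
We first show that every red near-clique $K$ of weight $1$ is blue-joined to $V\setminus K$. Otherwise the red edges between these sets contain a bipartite graph of minimum degree at least $\gamma n$ for some fixed $\gamma>0$. Let $K'\subseteq K$ and $Y'\subseteq V\setminus K$ be its sides.

By Lemma \ref{lem:hub}(i), some $x\in K'$ has a red-thin neighbourhood with $K\subs N_r(x)$. The set $Y=Y'\cap N_r(x)$ has positive weight, and $K\cup Y$ is red-thin, say with witness $(I,S)$. Since $K\cap I$ is null, \eqref{eq:thin} gives
\[
1\ge\w{(K\cup Y)\setminus I}+\w S=1+\w{Y\setminus I}+\w S .
\]
So $S$ is null and $Y\subs I$. Then $Y$ is blue-joined to $K$, contrary to the minimum degree condition.

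Now fix such a $K$. By the above, there is $x\in K$ for which $U=N_b(x)\setminus K$ has weight $2$. Take a blue partition of $U$. If its largest part has weight greater than $1$, then Lemma \ref{lem:twosided} supplies two more red near-cliques of weight $1$, and we are done.

Suppose instead that every part has weight at most $1$. We claim that there are sets $I\subseteq Q\subseteq U$ such that
\begin{equation}\label{eq:IQ}
\w I>0,\qquad\w Q>\tfrac12,\qquad I\text{ is blue-joined to }Q .
\end{equation}

Assume first that $\w{N_r(y)\cap U}>1$ for some vertex $y$, and take a red partition of $N_r(y)\cap U$. By Lemma \ref{lem:cross}, its largest part $C$ has weight greater than $1$. If $C$ is red-thin with witness $(I,S)$, take $Q=C\setminus S$. Otherwise let $I=Q$ be the larger of the two blue near-cliques forming $C$.

Assume next that $\w{N_b(y)\cap U}\ge1$ for every vertex $y$. Some $y\in U$ has only $o(n)$ blue neighbours in the other parts of the blue partition, so its part $C$ has weight $1$. Every vertex of $C$ has at least $n-o(n)$ blue neighbours in $U$, and only $o(n^2)$ blue edges join $C$ to $U\setminus C$. Hence $C$ is a blue near-clique, and we take $I=Q=C$.

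This proves \eqref{eq:IQ}. But now $I$ is blue-joined to $Q\cup K$, which has weight greater than $\frac32$. This contradicts Lemmas \ref{lem:hub}(i) and \ref{lem:threehalves}.
\end{proof}

\subsection{Finding a near-clique of full weight}\label{sub:find}

\begin{lemma}\label{lem:find}
There is a near-clique of weight $1$ in some colour.
\end{lemma}

\begin{proof}
Suppose not. By Lemma \ref{lem:threehalves},
\begin{equation}\label{eq:strict}
\text{every red-thin or blue-thin set has weight less than }\tfrac32 .
\end{equation}
By Lemma \ref{lem:anchor}, it follows that $d_r(v)<\frac32<d_b(v)$ for $v\in A$, and $d_b(u)<\frac32<d_r(u)$ for $u\in B$. If a red near-clique met $B$ in a set of positive weight, then Lemma \ref{lem:hub}(i) would give $u\in B$ with $d_r(u)<\frac32$. The same holds with the colours interchanged. In view of \eqref{eq:AB},
\begin{equation}\label{eq:location}
X\subs A\ \text{ for red near-cliques }X,\qquad X\subs B\ \text{ for blue near-cliques }X .
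\end{equation}
By symmetry, we may assume that $\w A\ge\frac32$.

\medskip
\noindent\textbf{Step 1.} \emph{If $v\in A$ and $d_r(v)>1$, then $U=N_b(v)$ contains disjoint red near-cliques $P,P'$ satisfying \eqref{eq:twosided}.}

Let $(I,S)$ be a witness for $N_r(v)$, so that $\w I>\w S$. By Lemma \ref{lem:hub}(i) and \eqref{eq:strict}, there is $u\in I$ with $d_b(u)<\frac32$ and $N_r(v)\setminus S\subs N_b(u)$. Put $Z=N_r(u)\cap N_b(v)$. Then $N_r(u)\subs S\cup Z$, and hence
\[
\w Z\ge d_r(u)-\w S>1 .
\]
Take a blue partition of $N_b(v)$ and a red partition of $N_r(u)$. Both sets have weight greater than $\frac32$. By Lemma \ref{lem:cross}, $Z\subs C$ for some part $C$ of one of these partitions. If $C$ belongs to the blue partition, then Lemma \ref{lem:twosided} gives the assertion.

Otherwise Lemma \ref{lem:twosided} shows that $C$ is a union of two blue near-cliques. Then $Z\subs B$ by \eqref{eq:location}, so $A\setminus S\subs N_b(u)$. We also have $I\subs N_b(u)\cap B$. Therefore
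\[
d_b(u)\ge\w A-\w S+\w I>\tfrac32,
\]
a contradiction.

\medskip
\noindent\textbf{Step 2.} \emph{Every $v\in A$ satisfies $d_r(v)>1$.}

Suppose that $d_r(v)\le1$, and take a blue partition of $U=N_b(v)$. We have $\w U\ge2$. Every part has weight at most $1$, since otherwise \eqref{eq:twosided} would give a near-clique of weight $1$.

Let $U(x)$ be the part containing $x$. Delete a null set from $A\cap U$ to obtain a set $A'$ such that $U\setminus U(x)\subs N_r(x)$ for all $x\in A'$. Then $\w{A'}\ge\frac12$, and for $x\in A'$ we have
\[
d_r(x)\ge\w{U\setminus U(x)}+\w{N_r(x)\cap U(x)},\qquad\text{where }\ \w{U\setminus U(x)}\ge1 .
\]
If $d_r(x)\le1$ for every $x\in A'$, then $\w U=2$, each such $U(x)$ has weight $1$, and each $N_r(x)\cap U(x)$ is null. In that case $A'$ meets at most two parts and is a union of at most two blue near-cliques, contrary to \eqref{eq:location}.

So we can fix $x\in A'$ with $d_r(x)>1$. By Step 1, $N_b(x)$ contains disjoint red near-cliques $P,P'$, each of weight greater than $\frac12$. Since $N_b(x)\subs U(x)\cup N_r(v)$ and $d_r(v)\le1$, one of them, say $P$, meets $U(x)$ in a set of positive weight. The red near-clique $P\cap U(x)$ is red-joined to
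\[
Q=P\cup\bigl(U\setminus U(x)\bigr).
\]
The two sets in this union have null intersection, so $\w Q>\frac32$. This contradicts Lemma \ref{lem:hub}(i) and \eqref{eq:strict}.

\medskip
\noindent\textbf{Step 3.} \emph{A vertex of maximum degree gives a contradiction.}

Let $v\in A$, and take $U,P,P'$ as in Step 1, which applies by Step 2. Adding the inequalities in \eqref{eq:twosided} gives $\w U+\w{U\setminus(P\cup P')}\le2$. Since $P\cup P'\subs A$ and $\w U=3-d_r(v)$, we conclude that
\begin{equation}\label{eq:key}
d_r(v)\ge1+\w{N_b(v)\cap B}\qquad\text{for every }v\in A .
\end{equation}

Steps 1 and 2 also provide a red near-clique $K$ with $\w K>\frac12$. After deleting a null set, we may assume that $K\subseteq A$ and that $K\subs N_r(x)$ for all $x\in K$. Choose $x\in K$ with the largest number of red neighbours, and let $(I,S)$ be a witness for $N_r(x)$. The set $K\setminus S$ has positive weight and is blue-joined to $I$, so some $x'\in K$ satisfies $I\subs N_b(x')$. By \eqref{eq:location}, \eqref{eq:key} and \eqref{eq:thin},
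\[
1+\w I\le d_r(x')\le d_r(x)\le1+\w I-\w S .
\]
Thus $S$ is null and $d_r(x)=1+\w I$.

Let $(I',S')$ be a witness for $N_r(x')$. Step 2 gives $\w{I'}>0$, and $I\cap I'$ is null because $I\subs N_b(x')$. The set $K\setminus(S\cup S')$ still has positive weight, and it is blue-joined to $I\cup I'$. Hence some $x''\in K$ satisfies $I\cup I'\subs N_b(x'')$. By \eqref{eq:location} and \eqref{eq:key},
\[
d_r(x'')\ge1+\w I+\w{I'}>d_r(x),
\]
which contradicts the choice of $x$.
\end{proof}

\subsection{Proof of the stability theorem}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
If $g,h\to\infty$, apply Lemmas \ref{lem:find} and \ref{lem:full}. By Ramsey's theorem, $g$ and $h$ are not both constant. So we may assume that $g\to\infty$ and $h$ is constant.

There is then no blue $K_{h+1}$. Hence $B$ is empty and, by Tur\'an's theorem, every blue near-clique is null. By Lemma \ref{lem:anchor} and \eqref{eq:thin}, every $v\in A$ has $d_r(v)\le1$. Since $\w A=3$, the blue graph has at least $(\frac13-o(1))|V|^2$ edges.

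This graph contains no $W_h$, so the Erd\H{o}s--Stone theorem shows that $W_h$ has chromatic number four. By the Erd\H{o}s--Simonovits stability theorem \cite{Sim}, the blue graph differs in $o(n^2)$ edges from a balanced complete tripartite graph. Its three classes are the required sets.
\end{proof}

\section{Consecutive wheels}\label{sec:exact}

It remains to treat colourings close to the extremal one. The following lemma concerns a single finite colouring.

\begin{lemma}\label{lem:exact}
Let $n$ be large and let $3\le g,h\le n$. Suppose that a colouring on $V$ has no red $W_g$ and no blue $W_h$. Let $V=V_1\cup V_2\cup V_3\cup E$ be a partition such that $|E|\le0.01n$, each $|V_i|\ge0.99n$, and every vertex of $V_i$ has at most $0.01n$ red neighbours in $\bigcup_{j\ne i}V_j$. Then $h$ is odd and $|V|\le3n$.
\end{lemma}

\begin{proof}
Call a blue triangle $x_1x_2x_3$ with $x_i\in V_i$ a \emph{transversal}. Transversals can be chosen greedily. Given one, put $X_j=N_b(x_1)\cap V_j$ for $j=2,3$, so that $|X_j|\ge0.98n$.

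For every odd $p$ with $3\le p\le n$, there is a blue $x_2$--$x_3$ path of length $p$ that alternates between $X_2$ and $X_3$ and avoids any one prescribed vertex other than $x_2,x_3$. Indeed, choose its internal vertices in turn, the last being a common blue neighbour of its predecessor and $x_3$. At each step at most $0.02n+(n+1)/2+1<0.98n$ vertices of the relevant side are unavailable.

If $h$ is even, such a path of length $h-1$ and the edge $x_2x_3$ form the rim of a blue $W_h$ with hub $x_1$. So $h$ is odd. Moreover,
\begin{equation}\label{eq:K4}
\text{no vertex is a blue neighbour of all three vertices of a transversal.}
\end{equation}
Indeed, such a vertex $w$ gives a blue $W_3$. For $h\ge5$, it closes a path of length $h-2$ avoiding $w$ into the rim of a blue $W_h$ with hub $x_1$. A blue edge inside some $V_i$ extends greedily to a configuration forbidden by \eqref{eq:K4}. Hence each $V_i$ is a red clique.

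For $y\in E$, let $r_i(y)=|N_r(y)\cap V_i|$. For $x\in V_i$, define
\[
\sigma(x)=\sum_{y\in N_r(x)\cap E}\frac1{r_i(y)} .
\]
Then $\sum_{x\in V_i}\sigma(x)\le|E|$, so at most $0.03n$ vertices of $V_i$ have $\sigma(x)>\frac13$. We can therefore greedily choose a transversal $x_1x_2x_3$ with $\sigma(x_i)\le\frac13$ for each $i$. By \eqref{eq:K4}, the sets $E_i=N_r(x_i)\cap E$ cover $E$.

Suppose that $|V|\ge3n+1$. Then $|V_i|+|E_i|\ge n+1$ for some $i$. Since $V_i$ contains no red $W_g$, we have $|V_i|\le g$. Thus $s=g+1-|V_i|$ satisfies $1\le s\le|E_i|$. List $E_i$ as $y_1,y_2,\dots$ in nondecreasing order of $r_i$. For every $j$,
\[
\frac j{r_i(y_j)}\le\sigma(x_i)\le\frac13,\qquad\text{so}\qquad r_i(y_j)\ge3j\ge2j+1 .
\]
Hence we can successively give each of $y_1,\dots,y_s$ two red neighbours in $V_i\setminus\{x_i\}$, all distinct. As $V_i\setminus\{x_i\}$ is a red clique, the resulting paths extend to a red cycle with vertex set
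\[
(V_i\setminus\{x_i\})\cup\{y_1,\dots,y_s\}.
\]
This cycle has length $g$ and lies in $N_r(x_i)$, a contradiction.
\end{proof}

Every bad sequence contains a colouring to which Lemma \ref{lem:exact} applies, possibly with the colours interchanged. Indeed, take the three sets from Theorem \ref{thm:stab}. Let $E$ consist of the $o(n)$ vertices that lie in none of them, or lie in one and have more than $0.01n$ red neighbours in the other two.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that the first assertion fails for infinitely many $n$. For each of them, there are $g,h\in[3,n]$ and a colouring of $K_{3n+1}$ with no red $W_g$ and no blue $W_h$. These form a bad sequence, and Lemma \ref{lem:exact} gives $3n+1\le3n$, a contradiction. The first assertion implies $R(W_n,W_m)\le3n+1$ for $3\le m\le n$, and \eqref{eq:lower} gives equality for odd $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:even}]
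If no such $c$ exists, then along an infinite sequence of even integers $n$ there are colourings on $(3-o(1))n$ vertices with no monochromatic $W_n$. They form a bad sequence with $g=h=n$. Lemma \ref{lem:exact} then shows that one of these integers is odd, a contradiction.
\end{proof}

\end{document}
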